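# The exact efficiency bound for Sobol' index estimation over all sampling designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janon, Klein, Lagnoux, Nodet and Prieur proved that the symmetrised pick-freeze estimator of a Sobol' index is efficient among estimators built from independent pick-freeze pairs. We remove the restriction on the design. We determine the local asymptotic minimax constant $V^*$ over all randomised adaptive algorithms that evaluate the model $n$ times. We construct one algorithm that attains $V^*$ without knowing the model, also when it is run on a metamodel. For bounded standardised outputs and an index $s\to0$, the worst-case order of $V^*$ is exactly $s\log(1/s)$. The corresponding constant stays bounded away from $0$ for pick-freeze, and is at least of order $\sqrt s$ for the ANOVA estimator with the best fixed number of replicates.

## 1. Setting and previous results

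Let $X,Z$ be independent random vectors with known atomless laws. A *model* is a Borel function $f$ such that $Y=f(X,Z)$ has $EY^4<\infty$ and $v=\operatorname{Var}Y>0$. Put $\mu=EY$. A *row* is the exchangeable sequence $Y_k=f(X,Z_k)$, $k\ge1$, where the $Z_k$ are independent copies of $Z$, independent of $X$. Its law is denoted $P_f$. The Sobol' index is
$$S=S(f)=\operatorname{Var}(E[Y|X])/v=\operatorname{Corr}(Y_1,Y_2).$$
Define
$$g(y,y')=\frac{(y-\mu)(y'-\mu)-\frac S2\big((y-\mu)^2+(y'-\mu)^2\big)}{v},\qquad G_k=\binom k2^{-1}\sum_{i<j\le k}g(Y_i,Y_j).$$
We write $g$ for $g(Y_1,Y_2)$; it has mean zero.

An *algorithm with budget $n$* is a measurable procedure that evaluates $f$ at no more than $n$ points and returns a number $\hat S_n$. Each point may depend arbitrarily on earlier values and on an independent random seed. All variances below are normalised by the number $n$ of evaluations.

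**Pairs.** Janon et al. [1] studied the estimator $T_N$ of [2], which uses $N=n/2$ independent pairs $(Y_1,Y_2)$. They proved that it is asymptotically normal with variance
$$V_{\rm PF}=2Eg^2,$$
and efficient among regular estimators based on these pairs, in the model of exchangeable pair laws. They extended this to metamodels $f+\delta_N$ with bounded moments of some order $p>4$, $N\operatorname{Var}\delta_N\to0$ and, for efficiency, $\sqrt N E\delta_N\to0$. Joint and non-asymptotic results are in [3]. Klein, Lagnoux, Nguyen and Rochet [4] give efficiency bounds for more general indices under two fixed designs: pairs, and an i.i.d. input–output sample. In the second design, efficient estimators are known under regularity assumptions [5, 6].

**Other fixed designs.** Sun, Apley and Staum [7] optimise a fixed number $k$ of replicates per row for the ANOVA estimator of $\operatorname{Var}E[Y|X]$. For the ratio $S$, this approach gives
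$$V_{\rm fix}=\inf_{k\ge2}k\,EG_k^2\le V_{\rm PF}.$$
See [8] for recent work on nested designs, and [9, 10] for other pick-freeze patterns.

**Adaptive designs in related problems.** Lee and Valiant [11] estimate the fraction of positively biased coins in a population, optimally up to constant factors among adaptive algorithms. Armstrong [12] proves efficiency bounds for adaptive treatment assignment.

To my knowledge, neither a sharp bound over all designs nor an estimator attaining it was known for Sobol' indices.

## 2. Results

Let $\mathcal F_k=\sigma(Y_1,\dots,Y_k)$, and let $U$ be an independent uniform variable on $[0,1]$. Stopping times refer to the filtration $\mathcal G_k=\mathcal F_k\vee\sigma(U)$.

For $L\ge2$, let $H_L$ be the space of centred, square-integrable, symmetric functions of $(Y_1,\dots,Y_L)$. For $h\in H_L$ put $M_k=E[h|\mathcal F_k]$, and define
$$I(h)=\sup_{1\le\tau\le L}\frac{EM_\tau^2}{E\tau},\qquad V_L=\sup_{h\in H_L\setminus\{0\}}\frac{(E[gh])^2}{I(h)},\qquad V^*(f)=\inf_{L\ge2}V_L. \tag{1}$$
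Thus $I(h)$ is the largest Fisher information per evaluation that a stopping rule can collect about the score $h$. It is a Gittins index [13].

As in [1], we compare models through the laws of their outputs. Let $d_0$ be the Wasserstein-1 distance between laws on $\mathbb R^{\mathbb N}$ for the metric $\sum_k2^{-k}\min(1,|y_k-y_k'|)$. It metrises weak convergence. Set
$$d(f,f')=d_0(P_f,P_{f'})+\big|\|f\|_4-\|f'\|_4\big|.$$
Note that $d_0(P_f,P_{f'})\le\|f-f'\|_1$. Convergence in the Wasserstein distance $W_2$ means convergence in law together with convergence of second moments.

**Theorem 1.** Let $f$ be a model.

**(a)** For every sequence of algorithms, every $\varepsilon>0$ and every continuous nondecreasing $\ell:[0,\infty)\to[0,\infty)$,
$$\liminf_{n\to\infty}\ \sup_{d(f',f)<\varepsilon}E_{f'}\,\ell\big(\sqrt n\,|\hat S_n-S(f')|\big)\ \ge\int\ell(|x|)\,d\mathcal N(0,V^*(f))(x).$$
If $f\in L^p$ with $4<p<\infty$, the supremum may be restricted to $\|f'\|_p\le\|f\|_p+1$.

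**(b)** There are algorithms $\hat S_n^{(j)}$, $j\ge1$, not depending on $f$, and numbers $V^{(j)}(f)\downarrow V^*(f)$ with the following property. If $d(f_n,f)\to0$, then under $f_n$
$$\sqrt n\,(\hat S^{(j)}_n-S(f_n))\to\mathcal N(0,V^{(j)}(f))\quad\text{in }W_2.$$
Consequently,
$$\lim_{\varepsilon\downarrow0}\ \limsup_{n\to\infty}\ \inf_{\hat S_n}\ \sup_{d(f',f)<\varepsilon}n\,E_{f'}(\hat S_n-S(f'))^2=V^*(f), \tag{2}$$
and the same holds with $\liminf$.

**(c)** There is a single algorithm $\hat S^*_n$, not depending on $f$, such that whenever $f\in L^p$ for some $p>4$,
$$\sqrt n\,(\hat S_n^*-S(f))\to\mathcal N(0,V^*(f))\quad\text{in }W_2.$$
More generally, suppose $d(f_n,f)\to0$ and $\sup_n\|f_n\|_p<\infty$. Then under $f_n$ the law of $\sqrt n(\hat S_n^*-S(f_n))$ is at $W_2$-distance $o(1)$ from $\mathcal N(0,v_n)$, where $\limsup v_n\le V^*(f)$. The algorithm also returns $\hat v_n$ with $\hat v_n-v_n\to0$ in probability.

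**Corollary 2 (metamodels).** Let $f_n=f+\delta_n$. Assume, as in [1], that $\delta_n$ converges in $L^2$ to a constant and that $\sup_n\|f_n\|_p<\infty$ for some $p>4$. Assume also that $\operatorname{Var}\delta_n\le(\log n)^{-2}$ eventually. Put
$$\Gamma(a,b)=\operatorname{Cov}(E[a|X],E[b|X])-S(f)\operatorname{Cov}(a,b),\qquad \gamma_n=\sqrt n\,\frac{2\Gamma(f,\delta_n)+\Gamma(\delta_n,\delta_n)}{\operatorname{Var}f_n}.$$
When $\hat S_n^*$ is run on $f_n$,
$$\sqrt n\,(\hat S_n^*-S(f))-\gamma_n\to\mathcal N(0,V^*(f))\quad\text{in }W_2.$$
So the centred efficient limit holds if and only if $\gamma_n\to0$. The condition $n\operatorname{Var}\delta_n\to0$ is sufficient.

**Theorem 3 (size of the gain).**

**(a)** Always $V^*\le V_{\rm fix}\le V_{\rm PF}$ and $V_{\rm PF}\ge2(1-S)^2$. If $S=0$, then $V^*=0$. If $\operatorname{Var}(g|Y_1)<\frac12Eg^2$ with positive probability, then $V^*<V_{\rm PF}$. This is the case whenever $(Y_1,Y_2)$ is Gaussian and $S<1$.

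**(b)** Let $\mathcal M(s,K)$ be the set of models with $S=s$ and $|Y-\mu|\le K\sqrt v$ almost surely. There are absolute constants $c,C,s_0>0$ such that, for $K\ge1$ and $0<s\le s_0$,
$$c\,s\log(1/s)\le\sup_{f\in\mathcal M(s,K)}V^*(f)\le CK^4s\log(1/s).$$

**(c)** Let $0<s<1$. Suppose that with probability $s$ the row is constant and equal to a fair sign, and that otherwise it consists of independent fair signs. This model lies in $\mathcal M(s,1)$, and
$$V^*=(1-s)\min_{k\ge2}\Big(s+\frac1{2^{k-1}-1}\Big)\Big(ks+(1-s)(3-2^{2-k})\Big).\tag{3}$$
Thus $V^*\sim3s$ as $s\to0$, whereas $V_{\rm fix}\ge2(1-s)\sqrt{2s}$ and $V_{\rm PF}=2(1-s^2)$.

At $s=0.01$ in (c), $V_{\rm PF}\approx2.00$, $V_{\rm fix}\approx0.29$ and $V^*\approx0.031$.

**Scope.** As in [1], no smoothness of $f$ is assumed. The neighbourhoods in (2) contain rough functions, and they shrink after $n\to\infty$. Stratification or regression can do better at a fixed $f$ or over a smoothness class. Theorem 1(a) says that they cannot do so uniformly on these neighbourhoods. The algorithm $\hat S^*_n$ searches a slowly growing list of sampling rules, and no finite-sample claim is made for it.

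**Notation for the proofs.** Let $\operatorname{Sym}$ denote averaging over permutations of $Y_1,\dots,Y_L$. By exchangeability it is an orthogonal projection in $L^2$. Write $\Delta_k\Phi=E[\Phi|\mathcal F_k]-E[\Phi|\mathcal F_{k-1}]$. Put
$$T_L=\Big(\frac1L\sum_iY_i,\ \frac1L\sum_iY_i^2,\ \binom L2^{-1}\sum_{i<j}Y_iY_j\Big),\qquad \theta=ET_L,\qquad\Psi(x_1,x_2,x_3)=\frac{x_3-x_1^2}{x_2-x_1^2}.$$
Then $S=\Psi(\theta)$, and differentiation gives
$$\nabla\Psi(\theta)\cdot(T_L-\theta)=G_L=\operatorname{Sym}g. \tag{4}$$

## 3. Duality

We have $Eh^2/L\le I(h)\le Eh^2$, and $\sqrt I$ is a norm. Hence $V_L<\infty$, and the supremum defining $V_L$ may be restricted to bounded $h$.

If $h\in H_{L+1}$, then $M_L\in H_L$, $E[gM_L]=E[gh]$ and $I(M_L)\le I(h)$. Therefore $V_L\downarrow V^*$.

A *design* is a sequence $1=\pi_1\ge\pi_2\ge\dots\ge\pi_L\ge0$ in which $\pi_k$ is $\mathcal F_{k-1}$-measurable. It defines $R_k=1\{U\le\pi_k\}$ and the stopping time $\tau=\sum_kR_k$. Conversely, a stopping time gives the design $\pi_k=P(\tau\ge k|\mathcal F_L)$. In both cases
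$$E\tau=\sum_kE\pi_k,\qquad EM_\tau^2=\sum_kE[\pi_k(\Delta_kh)^2]. \tag{5}$$

**Lemma 4.**

(i) Let $1\le\tau\le L$ be a stopping time and let $\chi\in L^2$ be $\mathcal G_\tau$-measurable. Then $(E[\chi h])^2\le E\tau\,E\chi^2\,I(h)$ for all $h\in H_L$. If moreover $\operatorname{Sym}E[\chi|\mathcal F_L]=G_L$, then $V_L\le E\tau\,E\chi^2$.

(ii) For $0<\varepsilon<1$ there are a design with $\pi_L\ge\varepsilon/L$ and a function $\Phi\in L^2(\mathcal F_L)$ with $\operatorname{Sym}\Phi=G_L$ such that
$$E\tau\,\sum_kE\frac{(\Delta_k\Phi)^2}{\pi_k}\le\frac{V_L}{1-\varepsilon}.$$

*Proof.* (i) We have $E[\chi h]=E[\chi M_\tau]$; apply Cauchy–Schwarz. Under the extra hypothesis, $E[\chi h]=E[G_Lh]=E[gh]$.

(ii) Let $\mathcal W$ be the set of sequences $w_1\ge\dots\ge w_L\ge0$ in which $w_k$ is $\mathcal F_{k-1}$-measurable and $\sum_kEw_k=1$. The entry $w_1$ is a constant in $[1/L,1]$. So $\mathcal W$ is convex and weak-\* compact in $(L^\infty)^L$.

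Put $Q_w(h)=\sum_kE[w_k(\Delta_kh)^2]$. By (5), with $w=\pi/E\tau$, we have $I(h)=\max_{w\in\mathcal W}Q_w(h)$. By homogeneity,
$$V_L=\sup_{h\in H_L}\min_{w\in\mathcal W}\big(2E[gh]-Q_w(h)\big).$$
The bracket is concave and continuous in $h$, and affine and weak-\* continuous in $w$. Since $\mathcal W$ is compact, Sion's minimax theorem [14] lets us exchange the supremum and the minimum. So some $w^*\in\mathcal W$ satisfies $2E[gh]-Q_{w^*}(h)\le V_L$ for all $h$. Rescaling $h$ gives $(E[gh])^2\le V_LQ_{w^*}(h)$.

Set $w_k=(1-\varepsilon)w^*_k+\varepsilon/L$. Then $\sqrt{Q_w}$ is a Hilbert norm on $H_L$, equivalent to the $L^2$ norm, and $(E[gh])^2\le V_LQ_w(h)/(1-\varepsilon)$. By the Riesz theorem there is $h^*\in H_L$ with $Q_w(h^*)\le V_L/(1-\varepsilon)$ and
$$\sum_kE[w_k\,\Delta_kh^*\,\Delta_kh]=E[gh]\qquad\text{for all }h\in H_L.$$
Let $\Phi=\sum_kw_k\Delta_kh^*$. Then $E\Phi=0$, $\Delta_k\Phi=w_k\Delta_kh^*$, and $E[\Phi h]=E[G_Lh]$ for all $h\in H_L$. Hence $\operatorname{Sym}\Phi=G_L$.

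For the design $\pi=w/w_1$ we have $E\tau=1/w_1$, and the left side of the claimed inequality equals $Q_w(h^*)$. ∎

## 4. The lower bound: proof of Theorem 1(a)

A symmetric perturbation of the law of $(Y_1,\dots,Y_L)$ is exchangeable, but it need not come from any model. We get around this by using the perturbed vectors as the rows of a step function with $L$ columns. Sampling that function amounts to sampling with replacement from each vector, as in the finite de Finetti theorem [15]. This changes the index only by a known affine map.

Fix $L$ and a bounded nonzero $h\in H_L$, and put $\lambda=I(h)$.

**Step 1: random models.** Partition the $X$-space into $n^2$ cells of equal probability, and the $Z$-space into $L$ such cells. For $t\in\mathbb R$ and large $n$, draw an $n^2\times L$ matrix with independent rows. Each row has density $1+th/\sqrt n$ with respect to the law of $(Y_1,\dots,Y_L)$ under $f$.

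Let $F$ be the step function with this matrix of values, and run the algorithm on $F$. Write $P_{n,t}$ for the resulting law. By repeating queries, we may assume that there are exactly $n$ steps.

Given the past, the rows remain independent, and the unrevealed entries of each row remain exchangeable. This follows by induction on the steps. So the transcript (the seed and the observed values) has the same law if the $k$-th new cell queried in a row returns the $k$-th entry of that row.

When entry $k+1$ of a row is revealed, its conditional likelihood ratio is
$$\frac{1+tM_{k+1}/\sqrt n}{1+tM_k/\sqrt n}.$$
These factors telescope. The likelihood ratio of the transcript is therefore
$$\prod_i\big(1+tM^{(i)}/\sqrt n\big),$$
where $M^{(i)}$ is $M_k$ evaluated at the $k$ revealed entries of row $i$. For unvisited rows it is $0$.

Let $\alpha_j$ be the change of $\sum_iM^{(i)}$ at step $j$. Under $P_{n,0}$ the $\alpha_j$ are bounded martingale differences. Put
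$$\omega_j=E_{n,0}[\alpha_j^2|\text{past}],\qquad A_n=n^{-1/2}\sum_j\alpha_j,\qquad J_n=n^{-1}\sum_j\omega_j.$$
The difference $\sum_i(M^{(i)})^2-nJ_n$ is a sum of $n$ bounded martingale differences, so it is $O_P(\sqrt n)$. At most $n$ rows are visited. Expanding the logarithm, the log-likelihood ratio is
$$tA_n-\tfrac12t^2J_n+o_P(1)\quad\text{under }P_{n,0}. \tag{6}$$

**Step 2: the information is at most $\lambda$ per step.** Define bounded nonnegative functions by $B_L=0$ and
$$B_k=\big(E[(\Delta_{k+1}h)^2+B_{k+1}\,|\,\mathcal F_k]-\lambda\big)_+.$$
This is the backward recursion for optimal stopping with rewards $(\Delta_kh)^2-\lambda$. Hence
$$B_0=\max\Big\{0,\ \sup_\tau(EM_\tau^2-\lambda E\tau)\Big\}=0.$$

Let $B^{(i)}$ be $B_k$ evaluated at the revealed entries of row $i$, and let $\beta_j$ be the change of $\sum_iB^{(i)}$ at step $j$. The recursion gives
$$\omega_j+E_{n,0}[\beta_j|\text{past}]\le\lambda.$$
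This also holds for a step that reveals nothing new. Since $B_0=0$, we have $\sum_j\beta_j\ge0$. Therefore
$$J_n\le\lambda+\frac1n\sum_j\big(\beta_j-E_{n,0}[\beta_j|\text{past}]\big)=\lambda+O_P(n^{-1/2}). \tag{7}$$

**Step 3: local asymptotic normality.** We supply the missing information through an auxiliary observation, a device also used in [12]. Put $\rho_n=(\lambda-J_n)_+$. Append to the transcript a variable $\Xi$ with conditional law $\mathcal N(t\rho_n,\rho_n)$.

By (7), $J_n+\rho_n\to\lambda$ in probability. By (6), the enlarged log-likelihood ratio is
$$t(A_n+\Xi)-\tfrac12t^2\lambda+o_P(1).$$

For fixed $u$, each factor $\exp(iu\alpha_j/\sqrt n+u^2\omega_j/2n)$ has conditional mean $1+O(n^{-3/2})$, uniformly. The partial products of these factors are uniformly bounded. So $E_{n,0}\exp(iuA_n+u^2J_n/2)\to1$. Bounded convergence now gives
$$E_{n,0}\,e^{iu(A_n+\Xi)}=E_{n,0}\,e^{iuA_n-u^2\rho_n/2}\to e^{-u^2\lambda/2}.$$
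The enlarged experiments are thus locally asymptotically normal with information $\lambda$.

We use the Hájek–Le Cam minimax theorem [16, Theorem 3.11.5] in the following form. In such experiments, suppose $\sqrt n(\kappa_n(t)-\kappa_n(0))\to\dot\kappa t$ for every $t$. Then every sequence of estimators satisfies
$$\sup_{\mathcal T\subset\mathbb R\text{ finite}}\liminf_n\max_{t\in\mathcal T}E_{n,t}\,\ell(\sqrt n|\hat S_n-\kappa_n(t)|)\ge\int\ell(|x|)\,d\mathcal N(0,\dot\kappa^2/\lambda). \tag{8}$$

**Step 4: the index of $F$.** Let $\bar T$ be the average of $T_L$ over the $n^2$ rows of the matrix. The squared mean of a row equals $L^{-1}T_{L,2}+(1-L^{-1})T_{L,3}$. Hence, when $F$ is not constant,
$$S(F)=L^{-1}+(1-L^{-1})\Psi(\bar T).$$
Define
$$\kappa_n(t)=L^{-1}+(1-L^{-1})\Psi\big(\theta+tn^{-1/2}E[hT_L]\big).$$
Under $P_{n,t}$, the vector $\bar T$ is within $O_P(1/n)$ of its mean $\theta+tn^{-1/2}E[hT_L]$. So $\sqrt n(S(F)-\kappa_n(t))\to0$ in probability. By (4), $\dot\kappa=(1-L^{-1})E[gh]$.

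**Step 5: $F$ is close to $f$.** Let $P^{[L]}$ be the law of $(Y_{i_1},Y_{i_2},\dots)$, where the indices $i_k$ are independent and uniform on $\{1,\dots,L\}$.

The law $P_F$ is the average, over matrix rows, of the infinite product of the row's empirical measure. The row densities tend to $1$ uniformly. So, by the law of large numbers, $d_0(P_F,P^{[L]})\to0$ in $P_{n,t}$-probability. Likewise $\|F\|_p\to\|f\|_p$ in probability for every finite $p\ge4$ with $f\in L^p$.

The first $k$ indices are distinct with probability at least $1-k^2/L$, so $P^{[L]}\to P_f$ weakly as $L\to\infty$. Thus, for every sufficiently large $L$, the model $F$ lies in the neighbourhood in (a) with probability tending to one.

**Conclusion.** Suppose first that $\ell$ is bounded, and hence uniformly continuous. Conditioning on $F$ and using Steps 4 and 5 gives, for each $t$,
$$E_{n,t}\,\ell(\sqrt n|\hat S_n-\kappa_n(t)|)\le\sup_{f'}E_{f'}\,\ell(\sqrt n|\hat S_n-S(f')|)+o(1),$$
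where $f'$ ranges over that neighbourhood. By (8), statement (a) holds with $(1-L^{-1})^2(E[gh])^2/I(h)$ in place of $V^*$.

Take the supremum over bounded $h$, then let $L\to\infty$. For unbounded $\ell$, apply this to $\min(\ell,R)$ and let $R\to\infty$. ∎

## 5. Attaining the bound

The algorithms in this section only read initial segments of independent rows. They therefore make sense for every law in the set $\mathcal P$ of exchangeable laws on $\mathbb R^{\mathbb N}$ with finite fourth moment and positive variance. The definitions of $d$, $V^*$ and $S=\operatorname{Corr}(Y_1,Y_2)\in[0,1]$ extend to $\mathcal P$ unchanged. Along a $d$-convergent sequence, $Y_1^4$ is uniformly integrable.

### 5.1 A countable family of unbiased rules

Let $\mathcal C_k$ be the set of polynomials on $\mathbb R^k$ with rational coefficients, clipped to $[-m,m]$ for some integer $m$. This is a countable family of bounded continuous functions. It is dense in $L^2$ of every Borel probability measure on $\mathbb R^k$.

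A *rule* $e$ consists of an integer $L\ge2$, a rational $\eta\in(0,1]$, a function $b\in\mathcal C_L^3$, and functions $u_k\in\mathcal C_{k-1}$ and $a_k\in\mathcal C_{k-1}^3$ for $2\le k\le L$. Its design is
$$\pi_1=1,\qquad\pi_k=\min\{\pi_{k-1},\max(\eta,u_k)\}.$$
It reads $Y_1,\dots,Y_\tau$ and returns
$$\varphi=\frac{R_L}{\pi_L}\big(T_L+b-\operatorname{Sym}b\big)+\sum_{k=2}^L\Big(\frac{R_{k-1}}{\pi_{k-1}}-\frac{R_k}{\pi_k}\Big)a_k(Y_1,\dots,Y_{k-1}). \tag{9}$$
This is augmented inverse-probability weighting [17], with an extra term that has mean zero by exchangeability.

Terms involving unread entries have coefficient zero, so $\varphi$ is $\mathcal G_\tau$-measurable. Since $E[R_k|\mathcal F_L]=\pi_k$, we have $E[\varphi|\mathcal F_L]=T_L+b-\operatorname{Sym}b$. Thus
$$E_P\varphi=\theta(P)\quad\text{for every }P\in\mathcal P.$$
Define
$$V_e(P)=E_P\tau\cdot E_P\big(\nabla\Psi(\theta)\cdot(\varphi-\theta)\big)^2.$$

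**Lemma 5.** Each $V_e$ is continuous on $(\mathcal P,d)$, and $\inf_eV_e(P)=V^*(P)$.

*Proof.* We have $E[R_kR_l|\mathcal F_L]=\pi_{\max(k,l)}$. So $E[\varphi\varphi^\top|\mathcal F_L]$ is a continuous function of $Y_1,\dots,Y_L$. Moreover
$$|\varphi|^2\le C_e\Big(1+\sum_{k\le L}Y_k^4\Big). \tag{10}$$
Continuity follows from uniform integrability and (5).

By (4), Lemma 4(i) applies to $\chi=\nabla\Psi(\theta)\cdot(\varphi-\theta)$. It gives $V_e\ge V_L\ge V^*$.

For the converse, take $(\pi,\Phi)$ from Lemma 4(ii) and a positive rational $\eta\le\varepsilon/L$. Let $z=(0,0,v)$, so that $\nabla\Psi(\theta)\cdot z=1$. Ignore membership in $\mathcal C_k$ for the moment, and choose
$$u_k=\pi_k,\qquad b=(\Phi-G_L)z,\qquad a_k=\theta+E[\Phi|\mathcal F_{k-1}]\,z.$$
The coefficients in (9) sum to $1$. Summation by parts therefore gives
$$\nabla\Psi(\theta)\cdot(\varphi-\theta)=\sum_k\frac{R_k}{\pi_k}\Delta_k\Phi.$$
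The summands are $(\mathcal G_k)$-martingale differences. So the second moment of the sum is $\sum_kE[(\Delta_k\Phi)^2/\pi_k]$.

Now approximate $u_k,a_k,b$ in $L^2(P)$ from the countable families. The designs converge in $L^2$. The weights $R_k/\pi_k$ converge in probability and are bounded by $1/\eta$. Also $\operatorname{Sym}$ is an $L^2$ contraction. Hence $E\tau$ converges and $\varphi$ converges in $L^2$.

It follows that $\inf_eV_e\le V_L/(1-\varepsilon)$ for all $L$ and $\varepsilon$. ∎

### 5.2 Running one rule

Apply the rule $e$ to fresh independent rows, starting a new row whenever at least $L$ evaluations remain. Let $N$ be the number of rows used, and let $\hat\theta$ be the mean of the outputs $\varphi_1,\dots,\varphi_N$. Let $\hat S_n^e$ be $\Psi(\hat\theta)$ clipped to $[0,1]$, or $0$ if this is undefined.

**Lemma 6.** If $P_n\to P$ in $(\mathcal P,d)$, then under $P_n$
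$$\sqrt n\,(\hat S^e_n-S(P_n))\to\mathcal N(0,V_e(P))\quad\text{in }W_2.$$

*Proof.* Put $c=E_P\tau$, $\Sigma=\operatorname{Cov}_P\varphi$, $\theta_n=\theta(P_n)$ and $\xi_i=\varphi_i-\theta_n$.

We have $n-L<\sum_{i\le N}\tau_i\le n$ and $1\le\tau_i\le L$. Hence $n/(2L)\le N\le n$ for $n\ge2L$. By Kolmogorov's maximal inequality, $N/n\to1/c$ in probability.

Let $N_0=\lfloor n/c\rfloor$. The event $\{N\ge i\}$ depends only on the rows before row $i$. So
$$E\Big|\sum_{i\le N}\xi_i-\sum_{i\le N_0}\xi_i\Big|^2=E|\xi_1|^2\,E|N-N_0|=o(n).$$
By (10), Lindeberg's theorem applies to the sum up to $N_0$. The covariances also converge. Hence $n^{-1/2}\sum_{i\le N}\xi_i\to\mathcal N(0,\Sigma/c)$ in $W_2$.

Multiply by the bounded factor $n/N$. Then $\sqrt n(\hat\theta-\theta_n)$ converges in law to $\mathcal N(0,c\Sigma)$, and its squared norm is uniformly integrable.

The delta method gives the claimed limit law for $\Psi(\hat\theta)$ before clipping. Clipping has no asymptotic effect if $0<S(P)<1$, but at an endpoint it could alter the limit. We therefore widen the clipping interval: **from now on, $\hat S_n^e$ denotes $\Psi(\hat\theta)$ clipped to $[-1,2]$**, and the lemma refers to this estimator. Clipping is then inactive with probability tending to one, for every $P$.

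Finally, $\Psi$ is Lipschitz near $\theta(P)$ and $|\hat S_n^e-S(P_n)|\le2$. So $|\hat S_n^e-S(P_n)|\le C|\hat\theta-\theta_n|$ for large $n$. This gives uniform integrability of the squares. ∎

### 5.3 Proof of Theorem 1(b)

Enumerate the rules as $e_1,e_2,\dots$ and put $V^{(j)}=\min_{i\le j}V_{e_i}$. By Lemma 5, these functions are continuous and decrease to $V^*$.

The algorithm $\hat S^{(j)}_n$ has three stages.

1. Draw $\lfloor\sqrt n\rfloor$ pilot rows, each as long as the largest $L$ among $e_1,\dots,e_j$.
2. For each of these rules, estimate $\theta$, $E\tau$ and $E\varphi\varphi^\top$ by pilot averages, and form the plug-in estimate $\hat V_{e_i}$.
3. Run the first rule minimising $\hat V_{e_i}$ on fresh rows, with the remaining budget $n-O(\sqrt n)$.

Undefined estimates are set to $0$, and so is the output if the budget is too small for the pilot.

Let $P_n\to P$. By (10) and the weak law for uniformly integrable arrays, $\hat V_{e_i}\to V_{e_i}(P)$ in probability.

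The law of the normalised error is a mixture of $j$ laws, each of which converges by Lemma 6. The total weight of the rules with $V_{e_i}(P)>V^{(j)}(P)$ tends to $0$. This proves the $W_2$ convergence. Also $\hat V^{(j)}=\min_{i\le j}\hat V_{e_i}$ tends to $V^{(j)}(P)$ in probability.

The convergence holds along every sequence $f_n\to f$. So the left side of (2) is at most $V^{(j)}(f)$ for each $j$. Part (a) with $\ell(x)=x^2$ gives the matching lower bound. ∎

### 5.4 Proof of Theorem 1(c)

Let
$$\mathcal K_j=\{P\in\mathcal P:\ \|Y_1\|_{4+1/j}\le j,\ \operatorname{Var}Y_1\ge1/j\}.$$
These sets increase with $j$ and are compact. On each of them, $d$ and $d_0$ define the same topology.

The convergences in §5.3 hold along all convergent sequences, so they are uniform on $\mathcal K_j$. Also $V^{(j)}$ is uniformly continuous there. We can therefore choose $2\le n_1<n_2<\cdots$ such that, for $n\ge n_j$ and $P,Q\in\mathcal K_j$:

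1. under $P$, the law of $\sqrt n(\hat S_n^{(j)}-S(P))$ is within $1/j$ of $\mathcal N(0,V^{(j)}(P))$ in $W_2$;
2. under $P$, $|\hat V^{(j)}-V^{(j)}(P)|\le1/j$ with probability at least $1-1/j$;
3. $|V^{(j)}(P)-V^{(j)}(Q)|\le1/j$ whenever $d_0(P,Q)\le1/\log n$.

Let $j(n)=\max\{j:n_j\le n\}$, and set $\hat S^*_n=\hat S_n^{(j(n))}$ and $\hat v_n=\hat V^{(j(n))}$.

Under the hypotheses of (c), $P_{f_n}\in\mathcal K_{j(n)}$ for large $n$. Properties 1 and 2 give the stated approximations with $v_n=V^{(j(n))}(f_n)$. For each fixed $j$,
$$\limsup_nv_n\le\lim_nV^{(j)}(f_n)=V^{(j)}(f).$$
Hence $\limsup v_n\le V^*(f)$. If $f_n=f$ for all $n$, then $v_n\downarrow V^*(f)$. ∎

### 5.5 Proof of Corollary 2

Let $c_n=E\delta_n\to c$. By Fatou's lemma and interpolation, $f\in L^p$ and $f_n\to f+c$ in $L^4$. Definition (1) is invariant under adding a constant to $f$. So Theorem 1(c) applies, with $\limsup v_n\le V^*(f)$.

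For large $n$,
$$d_0(P_{f_n},P_{f+c_n})\le(\operatorname{Var}\delta_n)^{1/2}\le1/\log n,$$
and both laws lie in $\mathcal K_{j(n)}$. Property 3 gives $v_n\ge V^*(f+c_n)-1/j(n)$. Hence $v_n\to V^*(f)$.

Finally, $S(f_n)-S(f)=\Gamma(f_n,f_n)/\operatorname{Var}f_n$ and $\Gamma(f,f)=0$. So $\sqrt n(S(f_n)-S(f))=\gamma_n$. Cauchy–Schwarz gives $\gamma_n=O(\sqrt{n\operatorname{Var}\delta_n})$. ∎

## 6. Proof of Theorem 3

We normalise so that $\mu=0$ and $v=1$. The letters $c,C$ denote absolute constants that may change from line to line. The row laws constructed below come from models, because $X$ and $Z$ are atomless.

### 6.1 Part (a)

Lemma 4(i) with $\tau=L=k$ and $\chi=G_k$ gives $V^*\le V_{\rm fix}$. The Hoeffding decomposition, conditionally on $X$, gives
$$kEG_k^2=k\zeta_0+4\zeta_1+\frac{2\zeta_2}{k-1}, \tag{11}$$
where
$$\zeta_0=E\big[E[g|X]^2\big],\qquad\zeta_1=E\operatorname{Var}\big(E[g|X,Y_1]\,\big|\,X\big),\qquad\zeta_2=E\big[\operatorname{Var}(Y|X)^2\big].$$
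By Jensen's inequality $\zeta_2\ge(1-S)^2$, so $V_{\rm PF}\ge2(1-S)^2$. If $S=0$, then $\zeta_0=\zeta_1=0$, and letting $k\to\infty$ gives $V^*=0$.

Let $D=\{\operatorname{Var}(g|Y_1)<\frac12Eg^2\}$. Take $L=2$, $\pi_2=1-\varepsilon1_D$ and
$$\chi=E[g|Y_1]+\frac{R_2}{\pi_2}\big(g-E[g|Y_1]\big).$$
Lemma 4(i) gives
$$V^*\le(2-\varepsilon P(D))\Big(Eg^2+\frac\varepsilon{1-\varepsilon}E[1_D\operatorname{Var}(g|Y_1)]\Big).$$
At $\varepsilon=0$ the right side equals $V_{\rm PF}$. Its derivative there is negative if $P(D)>0$.

In the Gaussian case, write $Y_2=SY_1+\sqrt{1-S^2}\,\xi$ with $\xi$ standard normal and independent of $Y_1$. Then
$$g=(1-S^2)\big(\tfrac S2Y_1^2+\sqrt{1-S^2}\,Y_1\xi-\tfrac S2\xi^2\big).$$
So $Eg^2=(1-S^2)^2$ and $\operatorname{Var}(g|Y_1)=(1-S^2)^2\big((1-S^2)Y_1^2+S^2/2\big)$. For $S<1$ this gives $D=\{Y_1^2<1/2\}$. ∎

### 6.2 Part (b), upper bound

Let $L=\lceil2/s\rceil$, let $\bar Y_j$ be the mean of $Y_1,\dots,Y_j$, and let $m=E[Y|X]$, so that $Em^2=s$. Use the design
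$$\pi_k=\min\Big\{1,\ \min_{1\le j<k}\big(\bar Y_j^2+1/j\big)\Big\}$$
and $\chi=R_LG_L/\pi_L$. By Lemma 4(i), $V^*\le E\tau\,E[G_L^2/\pi_L]$.

Since $E\bar Y_j^2\le s+1/j$,
$$E\tau\le1+\sum_{j<L}(s+2/j)\le5+2\log L.$$

Next,
$$G_L=\frac{L\bar Y_L^2-T_{L,2}}{L-1}-sT_{L,2},$$
so $|G_L|\le2\bar Y_L^2+2K^2s$. Hence
$$G_L^2\le C\big(m^4+(\bar Y_L-m)^4+K^4s^2\big).$$
We have $1/\pi_L\le L$ and $E[(\bar Y_j-m)^4|X]\le CK^4/j^2$. So the last two terms contribute at most $CK^4s$ to $E[G_L^2/\pi_L]$.

For the first term, suppose $m\neq0$. Let $\nu$ be the last $j$ with $|\bar Y_j-m|>|m|/2$, or $0$ if there is none. Then $1/\pi_L\le1+4/m^2+\nu$. Doob's inequality for the reverse martingale $\bar Y_j$ gives
$$P(\nu\ge j|X)\le\min\{1,\ CK^4/(j^2m^4)\}.$$
Summing over $j$ gives $E[\nu|X]\le CK^2/m^2$. Therefore $E[m^4/\pi_L]\le CK^2s$.

Altogether $E[G_L^2/\pi_L]\le CK^4s$, which proves the upper bound. ∎

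### 6.3 Part (b), lower bound

For $0<a<1/4$, let $\rho(dm)=a\,m^{-3}dm$ on $[\sqrt a,1/2]$. Its total mass is $r=1/2-2a$.

With probability $1-r$, let the row consist of independent fair signs. Otherwise draw $m$ from $\rho/r$, and let the row consist of independent signs with common mean $m$ or $-m$, each with probability $1/2$. Let $D$ be the indicator of the second case. This model lies in $\mathcal M(s,1)$, with
$$s=\int m^2\,d\rho=\frac a2\log\frac1{4a},\qquad g=Y_1Y_2-s.$$

Take $h=E[D|\mathcal F_L]-r\in H_L$. Then $E[gh]=E[gD]=s(1-r)\ge s/2$. We show that $I(h)\le Ca$ for every $L$.

Let $P_0,E_0$ refer to independent fair signs, and let $\Sigma_k=Y_1+\dots+Y_k$. Put
$$\Lambda_k(m)=\tfrac12\prod_{i\le k}(1+mY_i)+\tfrac12\prod_{i\le k}(1-mY_i)=(1-m^2)^{k/2}\cosh(\Sigma_k\operatorname{artanh}m)$$
and $\bar\Lambda_k=\int\Lambda_k\,d\rho$. On $\mathcal F_k$, the row has density $1-r+\bar\Lambda_k$ with respect to $P_0$, and
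$$M_k=\frac{(1-r)(\bar\Lambda_k-r)}{1-r+\bar\Lambda_k}.$$
Using $r\le1-r$ and then Cauchy–Schwarz,
$$EM_\tau^2\le E_0\frac{(\bar\Lambda_\tau-r)^2}{\bar\Lambda_\tau+r}\le\int E_0\frac{(\Lambda_\tau-1)^2}{\Lambda_\tau+1}\,d\rho. \tag{12}$$

Let $\Sigma^*=\max_{k\le\tau}|\Sigma_k|$, and note that $\operatorname{artanh}m\le2m$. On $\{m\Sigma^*\le1\}$,
$$-\min(1,m^2\tau)\le\Lambda_\tau-1\le3(m\Sigma^*)^2.$$

On the complement, bound the ratio in (12) by $\Lambda_\tau+1$. At the first time that $m|\Sigma_k|>1$, we have $m|\Sigma_k|\le3/2$, and hence $\Lambda_k\le\cosh3$. Optional stopping for the $P_0$-martingale $\Lambda_k$ gives
$$E_0[\Lambda_\tau;\,m\Sigma^*>1]\le\cosh(3)\,P_0(m\Sigma^*>1).$$

Combining the two cases,
$$E_0\frac{(\Lambda_\tau-1)^2}{\Lambda_\tau+1}\le C\,E_0\big[\min(1,m^4(\Sigma^*)^4)+\min(1,m^4\tau^2)\big].$$
For $x\ge0$ we have $\int_0^\infty\min(1,m^4x^2)\,m^{-3}dm=x$. Doob's inequality gives $E_0(\Sigma^*)^2\le4E_0\tau$. Also $E\tau\ge(1-r)E_0\tau\ge E_0\tau/2$. Inserting these in (12),
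$$EM_\tau^2\le Ca\,E_0[(\Sigma^*)^2+\tau]\le Ca\,E\tau.$$

Thus $I(h)\le Ca$, and $V^*\ge cs^2/a=\frac c2s\log\frac1{4a}$.

For $a\le e^{-8}/4$ we have $s\ge4a$, so $\log\frac1{4a}\ge\log\frac1s$. These values of $a$ produce every $s\in(0,e^{-8}]$. ∎

### 6.4 Part (c)

Here $g=Y_1Y_2-s$, $\zeta_0=s(1-s)$, $\zeta_1=0$ and $\zeta_2=1-s$. Formula (11) gives the statements about $V_{\rm PF}$ and $V_{\rm fix}$.

Let $\nu$ be the first index with $Y_\nu\ne Y_1$, with $\nu=\infty$ on constant rows. For $k\ge2$ put
$$\tau_k=\min(k,\nu),\qquad q=1-2^{1-k},\qquad\alpha=P(\nu\le k)=(1-s)q.$$
Then $E\tau_k=ks+(1-s)(1+2q)$. The $k$-th expression in (3), including the factor $1-s$, is
$$x_k=E\tau_k\,(1-s)^2(1-\alpha)/\alpha.$$

*Lower bound.* Let $D$ be the indicator of a constant row, and let $h=E[D|\mathcal F_L]-s$. Then $E[gh]=s(1-s)$.

The martingale $M$ is constant from time $\nu$ on, so in $I(h)$ we may assume $\tau\le\nu$. Such a stopping time equals $\min(k,\nu)$, where $k=k(U,Y_1)$ is its value on the constant sequence.

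By sign symmetry, $(\nu,M)$ is independent of $(U,Y_1)$. Also $M_1=0$. Hence
$$I(h)=\max_{2\le k\le L}\frac{EM_{\tau_k}^2}{E\tau_k}.$$
The variable $M_{\tau_k}$ equals $-s$ with probability $\alpha$, and $s\alpha/(1-\alpha)$ otherwise. So $EM_{\tau_k}^2=s^2\alpha/(1-\alpha)$. It follows that $V_L\ge\min_kx_k$ for every $L$.

*Upper bound.* Fix $k$, and put $\chi=1-s-q^{-1}1\{\nu\le k\}$. It is $\mathcal G_{\tau_k}$-measurable, and $E\tau_k\,E\chi^2=x_k$. For $L\ge k$, let $b=\operatorname{Sym}(g-\chi)$.

On constant rows, $b=0$. Under independent fair signs, $g-\chi$ has mean zero and is invariant under a global sign change. Its conditional mean given any one coordinate therefore vanishes. So $b$ is a degenerate U-statistic of fixed order, and $Eb^2=O(L^{-2})$.

For $h\in H_L$ we have $E[gh]=E[\chi h]+E[bh]$. Apply Lemma 4(i) to $(\tau_k,\chi)$ and to $(L,b)$. This gives
$$\sqrt{V_L}\le\sqrt{x_k}+\sqrt{L\,Eb^2}.$$
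Letting $L\to\infty$ proves (3).

Finally, put $y=2^{1-k}\le1/2$. For $s\le1/2$,
$$x_k\ge(1-s)^2(s+y)(3-2y)\ge3s(1-s)^2.$$
The choice $k=\lceil2\log_2(1/s)\rceil$ gives $x_k\sim3s$ as $s\to0$. Hence $V^*\sim3s$. ∎
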